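\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\gradg}{\nabla_{\!g}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf A short proof of the thin-layer limit\\ for the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Krej\v{c}i\v{r}\'{\i}k, Raymond and Tu\v{s}ek identifies the
norm-resolvent limit of the magnetic Dirichlet Laplacian in a layer
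collapsing to a hypersurface. We prove it, with its error bound, by
completing one square in the normal variable and comparing two energy
densities point by point. The hypothesis on second derivatives of the
curvatures drops out. A variant of the argument needs the gradient of the
mean curvature only, and it yields convergence for compact hypersurfaces
of class~$C^2$.
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^d$, $d\geq2$, be a hypersurface with unit normal~$n$,
and let
$$
  \Omega_\eps:=\{x+t\,n(x)\mid x\in\Sigma,\ |t|<\eps\}
$$
be the layer of half-width~$\eps$ about it. A charged particle kept in the
layer by hard walls is described by the Dirichlet realization
$-\Delta_{D,A}^{\Omega_\eps}$ of $(-i\nabla+A)^2$.
Krej\v{c}i\v{r}\'{\i}k, Raymond and Tu\v{s}ek
\cite[Thms.~6.3 and~7.1]{KRT} proved that
\begin{equation}\label{limit}
  -\Delta_{D,A}^{\Omega_\eps}-\Big(\frac{\pi}{2\eps}\Big)^2
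  \ \xrightarrow[\eps\to0]{}\
  h_\eff:=-\Delta_{D,A_\eff}^{\Sigma}+V_\eff
\end{equation}
in a norm-resolvent sense, with an error of order~$\eps$. The potential
$A_\eff$ is the tangential part of~$A$, and $V_\eff$ is quadratic in the
principal curvatures. Two questions guide this note. How much operator
theory does~\eqref{limit} require? How many derivatives of the curvatures?

The only operator theory we need is the variational formula for the inverse
of a positive operator, together with separation of variables. One
integration by parts across the layer removes the divergent constant
in~\eqref{limit} and produces the geometric potential. What remains is an
energy density which can be compared with the decoupled one by the triangle
inequality. The two energies thus agree up to a \emph{scalar factor}
$1+\OO(\eps)$, and such a factor passes to the inverses by taking
reciprocals. The curvatures are differentiated once along~$\Sigma$,
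instead of twice.

The potential~$V_\eff$ goes back to \cite{JK,daC}, and its rigorous
derivation for waveguides to~\cite{DE}. The only proof of~\eqref{limit} in
full generality that we know is the one in~\cite{KRT}. It encloses the
Hamiltonian between three successive pairs of comparison operators, inverts
the last pair, and estimates each of the two inverses by the resolvent
formula for form perturbations. The case $A=0$ is recovered in~\cite{KRRS}
from an abstract reduction theorem, which involves a commutator with a
variable transverse spectral projection. Planar strips with smooth,
compactly supported curvature and field are treated in~\cite{KR} by a chain
of estimates on sesquilinear forms, following~\cite{FS}. The proof below
has no comparison operators, resolvent expansions, commutators or
sesquilinear estimates, and it never has to identify a form domain.

The individual tools are known; our contribution is to arrange them so that
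a single estimate suffices. The coordinates, the gauge and the final
separation of variables are those of~\cite{KRT}. Completing the square with
a logarithmic derivative is Jacobi's classical device. That relatively
close forms have close inverses is stated in \cite[Thm.~3]{BOV} and
\cite[Thm.~2]{BF}. We rederive it by the usual variational proof that
inversion reverses order, a principle also used in~\cite{KRT}. The gradient
of the Jacobian is kept inside the vector potential, as is done for closed
tubes in \cite[Sec.~3]{BOV}. Finally, Section~\ref{Sec.C2} borrows
from~\cite{KS} the idea of replacing the curvature in the Jacobian by a
smoother function.

Section~\ref{Sec.geo} fixes the geometric setting, and
Section~\ref{Sec.form} derives the identity on which everything rests. The
two theorems of~\cite{KRT} are proved in Sections~\ref{Sec.nrs}
and~\ref{Sec.red} (Theorems~\ref{Thm.main} and~\ref{Thm.red}).
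Section~\ref{Sec.C2}, which is not needed for them, lowers the regularity
of~$\Sigma$ further (Theorem~\ref{Thm.C2}).

\section{Geometric setting}\label{Sec.geo}

Let $\Sigma$ be connected, oriented by~$n$ and of class~$C^3$. It need not
be compact or complete. We write $\gradg$ and $\dd\Sigma$ for the gradient
and the volume element of the induced metric~$g$. The Weingarten map
$L:=-\dd n$ is symmetric, with eigenvalues $\kappa_1,\dots,\kappa_{d-1}$.
We set $\varrho:=(\max_\mu\|\kappa_\mu\|_\infty)^{-1}\in[0,\infty]$ and
suppose that, for some $\eps_0>0$,
\begin{equation}\label{Ass.layer}
  \fbox{$\eps_0<\varrho$ \quad and \quad
  $(x,t)\mapsto x+t\,n(x)$ is injective on $\Sigma\times(-\eps_0,\eps_0)$.}
\end{equation}
Throughout, $|t|<\eps\leq\eps_0$, a prime means~$\partial_t$, and all
$\OO$-estimates are uniform in $x$, $t$ and~$\eps$.

The differential of the map in~\eqref{Ass.layer} is
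$(\xi,s)\mapsto(1-tL)\xi+sn$. Hence $(x,t)$ are coordinates
on~$\Omega_\eps$, in which the Euclidean gradient and volume element are
\begin{equation}\label{coord}
  \nabla=M_t\gradg+n\,\partial_t\,,\qquad
  \dd y=\ee{2J}\,\dd\Sigma\,\dd t\,,
\end{equation}
where
$$
  M_t:=(1-tL)^{-1},\qquad
  \ee{2J}:=\det(1-tL)=1+\sum_{\mu=1}^{d-1}\binom{d-1}{\mu}K_\mu\,(-t)^\mu .
$$
The last equality defines the mean curvatures~$K_\mu$. We also put
$$
  V_t:=J''+(J')^2
  =-\frac12\sum_\mu\Big(\frac{\kappa_\mu}{1-t\kappa_\mu}\Big)^2
   +\frac14\Big(\sum_\mu\frac{\kappa_\mu}{1-t\kappa_\mu}\Big)^2,
  \qquad V_\eff:=V_0\,.
$$
Our second hypothesis is
\begin{equation}\label{Ass.K}
  \fbox{$|\gradg K_\mu|\in L^\infty(\Sigma)$ \quad for $\mu=1,\dots,d-1$.}
\end{equation}
It holds if the $\gradg\kappa_\mu$ are bounded, which is assumed
in~\cite{KRT} along with the boundedness of the $\Delta_g\kappa_\mu$.
Since $1-t\kappa_\mu\geq1-\eps_0/\varrho>0$, the formulae above give
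\begin{equation}\label{small}
  M_t-1=\OO(t)\,,\qquad V_t-V_0=\OO(t)\,,\qquad \gradg J=\OO(t)\,.
\end{equation}
Only the last of these uses~\eqref{Ass.K}.

\section{The renormalized quadratic form}\label{Sec.form}

Given $A\in C^1(\R^d;\R^d)$, the operator $-\Delta_{D,A}^{\Omega_\eps}$ is
defined by closing the form
$Q[\Psi]:=\|(-i\nabla+A)\Psi\|^2_{L^2(\Omega_\eps)}$ from
$C_0^\infty(\Omega_\eps)$. By mollification, $C_0^1(\Omega_\eps)$ is a form
core too. Let ${}^\top$ denote the projection onto $T_x\Sigma$, and set
$$
  \theta(x,t):=\int_0^t n\cdot A(x+sn)\,\dd s\,,\qquad
  \alpha_t:=(1-tL)\,A(x+tn)^\top-\gradg\theta\,.
$$
By~\eqref{coord}, $A-\nabla\theta=M_t\alpha_t$. So $\alpha_t$ is the
potential in the gauge without normal component, and $\alpha_0=A_\eff$.
We assume
\begin{equation}\label{Ass.A}
  \fbox{$\alpha_t-\alpha_0=\OO(t)$.}
\end{equation}
This is the magnetic hypothesis of~\cite{KRT}, stated there as the
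boundedness of $(\alpha_{\eps u}-\alpha_0)/\eps$ for $u\in I:=(-1,1)$.

From now on $t=\eps u$, so that $\partial_t=\eps^{-1}\partial_u$. We work in
$\Hil:=L^2(\Sigma\times I,\dd\Sigma\,\dd u)$, write $\int$ for the integral
with respect to this measure, and put $\D:=C_0^1(\Sigma\times I)$.
By~\eqref{coord}, $U\Psi:=\eps^{1/2}\ee{J+i\theta}\,\Psi(x+tn)$ is unitary
from $L^2(\Omega_\eps)$ onto~$\Hil$. With $\omega:=\pi/(2\eps)$, the two
operators compared in~\cite{KRT} are
$$
  H_\ren:=U(-\Delta_{D,A}^{\Omega_\eps})U^{-1}-\omega^2,\qquad
  H_{0,\ren}:=h_\eff\otimes1+1\otimes(-\partial_t^2-\omega^2)\,.
$$
Here $-\partial_t^2$ has Dirichlet conditions, and $h_\eff$ is defined by
closing the form
$$
  \int_\Sigma\big(|D_0\varphi|^2+V_0|\varphi|^2\big)\,\dd\Sigma\,,
  \qquad D_0:=-i\gradg+\alpha_0\,,\qquad \varphi\in C_0^1(\Sigma)\,.
$$
Expansion in the eigenfunctions of $-\partial_t^2$ gives
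\begin{equation}\label{modes}
  H_{0,\ren}\simeq\bigoplus_{j\geq1}\big(h_\eff+(j^2-1)\,\omega^2\big)\,.
\end{equation}
The space $\D$ lies in the form domain of $H_{0,\ren}$. It is a form core,
as one sees by truncating the expansion and approximating both factors of
each term by $C_0^1$~functions. We denote the forms of the two operators by
$h_\ren$ and~$h_{0,\ren}$.

Write $\Psi=\eps^{-1/2}\ee{-i\theta}v$, so that $U\Psi=\ee{J}v$. As $\Psi$
runs through $C_0^1(\Omega_\eps)$, $v$~runs through~$\D$, and
\eqref{coord} yields
$$
  Q[\Psi]=\int\big(|M_t(-i\gradg+\alpha_t)v|^2+|v'|^2\big)\,\ee{2J}.
$$
We complete the square in the second term. If $b$ is real and $b,b'$ are
continuous, then adding $0=\int(b\,\ee{2J}|v|^2)'$ gives
\begin{equation}\label{square}
  \int|v'|^2\,\ee{2J}
  =\int\big(|v'+bv|^2+(b'+2J'b-b^2)|v|^2\big)\,\ee{2J}.
\end{equation}
Choose $b:=J'+\tau$ with $\tau:=\omega\tan\omega t$; the poles
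$t=\pm\eps$ lie outside the support of~$v$. Then
$$
  b'+2J'b-b^2=J''+(J')^2+\tau'-\tau^2=V_t+\omega^2 .
$$
The same computation with $J$ replaced by~$0$ applies to $H_{0,\ren}$.
This proves the following identities.

\begin{proposition}\label{Prop}
Assume~\eqref{Ass.layer} and let $N:=\partial_t+\tau$. Then $\ee{J}\D$ is a
form core of $H_\ren$, and for all $v,\psi\in\D$,
\begin{align}
  h_\ren[\ee{J}v]&=\int\big(|M_t(-i\gradg+\alpha_t)v|^2
    +|(N+J')v|^2+V_t|v|^2\big)\,\ee{2J},\label{identity}\\
  h_{0,\ren}[\psi]&=\int\big(|D_0\psi|^2+|N\psi|^2+V_0|\psi|^2\big)\,.
  \label{form0}
\end{align}
\end{proposition}

\section{Convergence of the resolvents}\label{Sec.nrs}

Fix any real $k$ with $\gamma:=\inf\sigma(h_\eff)+k>0$. Let $q$ and $q_0$ be
the forms of $H_\ren+k$ and $H_{0,\ren}+k$. By~\eqref{modes},
$q_0[\psi]\geq\gamma\|\psi\|^2$ and $R_0:=(H_{0,\ren}+k)^{-1}$ has
norm~$1/\gamma$. Hence~\eqref{form0} implies
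\begin{equation}\label{coercive}
  \|D_0\psi\|^2+\|N\psi\|^2+\|\psi\|^2\leq\Lambda\,q_0[\psi]\,,\qquad
  \Lambda:=1+\gamma^{-1}\|1-k-V_0\|_\infty\,.
\end{equation}

Since $J$ is of class~$C^1$, we have $\ee{J}\D=\D$. Substituting
$v=\ee{-J}\psi$ in~\eqref{identity}, we get
\begin{equation}\label{form}
  h_\ren[\psi]=\int\big(|D_t\psi|^2+|N\psi|^2+V_t|\psi|^2\big)\,,
\end{equation}
where
$$
  D_t:=M_t(D_0+\eta_t)\,,\qquad \eta_t:=\alpha_t-\alpha_0+i\gradg J\,.
$$
Thus~\eqref{form0} is~\eqref{form} with $D_t$ and $V_t$ frozen at $t=0$.
By~\eqref{small} and~\eqref{Ass.A}, there is $c>0$ such that $\|M_t-1\|$,
$|M_t\eta_t|$ and $|V_t-V_0|$ are all at most~$c|t|$. With
$S:=|D_0\psi|+|\psi|$, it follows that $|D_t\psi-D_0\psi|\leq c\eps S$ at
every point. If $c\eps\leq1$, the two integrands therefore differ by at most
$$
  c\eps S\,(2S+c\eps S)+c\eps|\psi|^2
  \leq4c\eps S^2\leq8c\eps\,\big(|D_0\psi|^2+|\psi|^2\big)\,.
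$$
In view of~\eqref{coercive}, the least number $a\geq0$ such that
\begin{equation}\label{ratio}
  (1-a)\,q_0[\psi]\leq q[\psi]\leq(1+a)\,q_0[\psi]
  \qquad\text{for all }\psi\in\D
\end{equation}
satisfies $a\leq8c\Lambda\eps$.

It remains to invert~\eqref{ratio}. If a self-adjoint operator~$T$ has a
positive lower bound and $\mathcal{E}$ is a form core of~$T$, then
\begin{equation}\label{dual}
  \langle f,T^{-1}f\rangle
  =\sup_{0\neq\psi\in\mathcal{E}}
   \frac{|\langle f,\psi\rangle|^2}{\|T^{1/2}\psi\|^2}\,,
\end{equation}
because $\langle f,\psi\rangle=\langle T^{-1/2}f,T^{1/2}\psi\rangle$ and
$T^{1/2}\mathcal{E}$ is dense. For $a<1$, \eqref{ratio} gives
$H_\ren+k\geq(1-a)\gamma>0$. So~\eqref{dual} applies to both operators with
$\mathcal{E}=\D$, and
$$
  \frac{\langle f,R_0f\rangle}{1+a}
  \leq\big\langle f,(H_\ren+k)^{-1}f\big\rangle
  \leq\frac{\langle f,R_0f\rangle}{1-a}
  \qquad\text{for all }f\in\Hil\,.
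$$
Subtract $\langle f,R_0f\rangle$ and take the supremum of the modulus over
unit vectors~$f$. As the difference of the resolvents is self-adjoint, we
have proved the main theorem.

\begin{theorem}\label{Thm.main}
Assume~\eqref{Ass.layer}, \eqref{Ass.K} and~\eqref{Ass.A}, and let
$k>-\inf\sigma(h_\eff)$. Then $a\leq8c\Lambda\eps$ for
$\eps\leq\min\{\eps_0,1/c\}$. Whenever $a<1$, the operator $H_\ren+k$ is
boundedly invertible and
$$
  \big\|(H_\ren+k)^{-1}-(H_{0,\ren}+k)^{-1}\big\|
  \leq\big\|(H_{0,\ren}+k)^{-1}\big\|\,\frac{a}{1-a}\,.
$$
In particular, the left-hand side is $\OO(\eps)$ as $\eps\to0$.
\end{theorem}

\begin{remark}[On the explicit constants]
The bound of \cite[Thm.~6.3]{KRT} has $\max\{a_+,a_-\}$ in place of~$a$,
where
$$
  a_\pm:=p_\pm+|\mathcal{C}_0-kp_\pm|\,\|R_0\|\,,\qquad
  p_\pm:=\big|(1\pm\eps)(1\mp\eps/\varrho)^{-2}-1\big|\,,
$$
and $\mathcal{C}_0=\OO(\eps)$ is an unspecified number such that
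$\pm(q-q_0)\leq p_\pm h_\eff+\mathcal{C}_0$ as forms on~$\D$. (Such a number
is read off from~\eqref{form}, using
$(1+\eps/\varrho)^{-1}\leq M_t\leq(1-\eps/\varrho)^{-1}$ and
$2|D_0\psi||\eta_t\psi|\leq\eps|D_0\psi|^2+\eps^{-1}|\eta_t\psi|^2$.)
For every admissible~$\mathcal{C}_0$,
$$
  \pm(q-q_0)\leq p_\pm(h_\eff+k)+(\mathcal{C}_0-kp_\pm)\leq a_\pm q_0\,.
$$
Hence $a\leq\max\{a_+,a_-\}$, and Theorem~\ref{Thm.main} contains that bound.
\end{remark}

\section{Reduction to the hypersurface}\label{Sec.red}

Identify $L^2(\Sigma)$ with the first summand of~\eqref{modes} through the
isometry $\varphi\mapsto\varphi(x)\cos(\pi u/2)$. On this summand $R_0$
equals $(h_\eff+k)^{-1}$. On all the others its norm is at most
$1/(3\omega^2)=4\eps^2/(3\pi^2)$. The triangle inequality now gives the
precise form of~\eqref{limit}, which is \cite[Thm.~7.1]{KRT}.

\begin{theorem}\label{Thm.red}
With the assumptions of Theorem~\ref{Thm.main}, for all small~$\eps$,
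$$
  \big\|(H_\ren+k)^{-1}-(h_\eff+k)^{-1}\oplus0\big\|
  \leq\frac{a}{\gamma(1-a)}+\frac{4\eps^2}{3\pi^2}=\OO(\eps)\,.
$$
\end{theorem}

\section{Hypersurfaces of class $C^2$}\label{Sec.C2}

It is suggested in \cite[Rem.~4.2]{KRT} that $C^2$ hypersurfaces could be
reached by the smoothing method of~\cite{KS}, at the price of a much
heavier analysis. Here it takes only a different substitution
in~\eqref{identity}.

Let $\Sigma$ be of class~$C^2$ and drop~\eqref{Ass.K}. The coordinates
$(x,t)$ and the phase~$\theta$ are still~$C^1$, and $J$ was not
differentiated along~$\Sigma$ in Section~\ref{Sec.form}. So
Proposition~\ref{Prop}, inequality~\eqref{coercive} and the first two
estimates in~\eqref{small} remain valid. Take a real function
$m\in C^1(\Sigma)$ for which
$$
  \delta:=\eps+\big\|m-\tfrac12\tr L\big\|_\infty
  +\eps\,\|\gradg m\|_\infty\leq1\,,
$$
and put $w:=\ee{J+tm}$. At $t=0$ we have $J=0$ and $J'=-\frac12\tr L$,
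while $J''$ is bounded. Hence $J'+m=\OO(\delta)$ and
$w=1+\OO(\eps\delta)$, with constants independent of~$m$. The substitution
$v=\ee{tm}\psi$, $\psi\in\D$, in~\eqref{identity} gives
\begin{multline*}
  q[w\psi]=\int\Big(\big|M_t(D_0+\alpha_t-\alpha_0-it\gradg m)\psi\big|^2\\
  +\big|(N+J'+m)\psi\big|^2+(V_t+k)|\psi|^2\Big)\,w^2 .
\end{multline*}
The integrand is a Hermitian form in $(D_0\psi,N\psi,\psi)$ whose
coefficients differ by $\OO(\delta)$ from those of the integrand
of~$q_0[\psi]$. By~\eqref{coercive},
$q[w\psi]=(1+\OO(\delta))\,q_0[\psi]$ uniformly in~$\psi$. Since
$w\D=\ee{J}\D$ is a form core, $H_\ren+k$ has a positive lower bound for
small~$\delta$. Formula~\eqref{dual} with $\mathcal{E}=w\D$ then yields
$$
  \big\langle f,(H_\ren+k)^{-1}f\big\rangle
  =(1+\OO(\delta))\,\langle wf,R_0\,wf\rangle
  =\langle f,R_0f\rangle+\OO(\delta)\,\|f\|^2 .
$$
The argument of Section~\ref{Sec.red} is unchanged, and we obtain the
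following extension.

\begin{theorem}\label{Thm.C2}
Let $\Sigma$ be of class~$C^2$, assume~\eqref{Ass.layer} and~\eqref{Ass.A},
and let $k>-\inf\sigma(h_\eff)$. There are $C,\delta_0>0$, independent of
$\eps$ and~$m$, such that
$$
  \big\|(H_\ren+k)^{-1}-(h_\eff+k)^{-1}\oplus0\big\|\leq C\delta
  \qquad\text{whenever }\delta\leq\delta_0\,.
$$
\end{theorem}

If the first mean curvature $K_1=\tr L/(d-1)$ is $C^1$ with bounded
gradient, the choice $m=\frac12\tr L$ gives the rate $\OO(\eps)$, with no
derivative of $K_2,\dots,K_{d-1}$. If $\Sigma$ is compact, the continuous
function $\frac12\tr L$ is a uniform limit of $C^1$~functions. Then
$\inf_m\delta\to0$ as $\eps\to0$, and~\eqref{limit} holds without any
differentiability of the curvatures.

\end{document}
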